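# Sharp-interface theory of the transformation between dense and sparse spirals in symmetrical bistable media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transformation between dense and sparse spirals is studied analytically in the sharp-interface limit of a symmetrical bistable FitzHugh–Nagumo model on the infinite plane. Sparse spirals are proved to exist for every tip radius. Their tip radius can tend to zero only if the reduced recovery rate $\gamma$ diverges, so the transformation is discontinuous at every finite rate. At large tip radius, $\gamma$ tends from below to the exact value $1/2$. The sparse family therefore folds, and a dense spiral coexists with at least two pairs of sparse spirals over an interval of rates.

## I. INTRODUCTION

Spiral waves organize the dynamics of many chemical and biological media. In a bistable medium, such as the ferrocyanide–iodate–sulfite reaction [1], their arms are bounded by Bloch fronts [2]. A spiral is called dense when the two stable states occupy equal widths, and sparse when one of them dominates.

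He, Ai and Hu [3] simulated a symmetrical FitzHugh–Nagumo model in a square box. On raising the recovery rate they saw the dense spiral jump, with hysteresis, to a Positive or Negative Phase Sparse Spiral (PPSS or NPSS). They attributed the jump to a subcritical bifurcation, and reported a period that grows linearly with the tip radius. Multi-armed spirals were simulated later [4]. Zykov and Bodenschatz [5] found both types of core, and hysteresis, in the bistable Barkley model. The evidence for these transitions is numerical.

The standard analytical tool is the free-boundary description of thin fronts [6]. Its symmetric spiral reduces to the Burton–Cabrera–Frank (BCF) curve [7–9]. Pelcé and Sun [10] computed spirals whose front and back join smoothly at a tip. Karma [11] and Hakim and Karma [12] described large cores by formal expansion about a numerically determined critical finger. The existence proofs for this description that I know of treat a single curve [13], or a front that enters fully recovered medium and can be solved before the back [14]. Neither setting contains the dense–sparse transformation, in which front and back act on each other.

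The present work treats the fully coupled problem without numerical input. It proves existence at all tip radii, determines both ends of the sparse family, and shows that the family folds. All theorems concern the free-boundary problem, which arises when the bistability parameter is large. They do not cover the particular parameter values simulated in Ref. 3.

## II. BISTABLE MEDIA MODEL

The model of Ref. 3 is
$$u_t=au-u^3-v+\nabla^2u,\qquad v_t=\varepsilon(u-v)+\delta\nabla^2v. \tag{1}$$
Take $\delta=0$ and $a\gg1$, with $\gamma=2a\varepsilon/9$ fixed, and measure $u,v$ in units of $\sqrt a$. Then $u\simeq\pm1$ outside thin fronts. A planar front has velocity $-c_0v$, where $c_0=3/\sqrt{2a}$. With length unit $1/c_0$ and time unit $1/c_0^2$, the front width is $3/a$. The usual formal reduction [6] gives
$$V_n=-v-\kappa,\qquad v_t=\gamma(\pm1-v)\quad\text{in the up/down domain}. \tag{2}$$
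Here $V_n$ and $\kappa$ are the outward velocity and the curvature of the boundary of the up domain.

Consider rigid rotation with frequency $\omega>0$, and put $q=\gamma/\omega$. Write the front and back as $\theta=\omega t-\phi_i(r)$, $i=f,b$. The up state occupies the angle $\phi_b-\phi_f=\pi-h$. Thus $\alpha(r)=|h|/\pi$ is a local version of the order parameter of Ref. 3.

On each circle, periodicity of $v$ gives
$$1-c_b=(1+c_f)e^{-q(\pi-h)},\qquad 1-c_f=(1+c_b)e^{-q(\pi+h)}$$
for the planar speeds $c_f=-v_f$ and $c_b=v_b$. Hence
$$c_f=\frac{\cosh\pi q-e^{-qh}}{\sinh\pi q},\quad c_b=\frac{\cosh\pi q-e^{qh}}{\sinh\pi q},\quad E:=\frac{c_f-c_b}{2}=\frac{\sinh qh}{\sinh\pi q}. \tag{3}$$
At $h=0$ both speeds equal $c_*=\tanh(\pi q/2)$.

Define $\tan\beta_i=r\phi_i'$, $Y_i=r\sin\beta_i$ and $X_i=r\cos\beta_i$. With the normal pointing in the sense of rotation, each arm has normal velocity $\omega X_i$ and curvature $Y_i'/r$. Equation (2) becomes
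$$Y_i'=r\kappa_i,\qquad \kappa_i=c_i-\omega X_i,\qquad h'=-\frac{\tan\beta_b-\tan\beta_f}{r}. \tag{4}$$

A **PPSS of tip radius** $\rho>0$ has its core $r<\rho$ in the down state. Its arms join smoothly at $r=\rho$:
$$Y_f(\rho)=-\rho,\qquad Y_b(\rho)=\rho,\qquad h(\rho)=\pi. \tag{5}$$
Each larger circle crosses the interface transversally twice, so $|Y_i|<r$ and $|h|<\pi$ for $r>\rho$. The waves are outgoing, so $Y_i>0$ for large $r$.

The map $(u,v)\to(-u,-v)$ turns each PPSS into an NPSS, and below "sparse spiral" means a PPSS. A **dense spiral** is an outgoing solution with $\rho=0$, $h\equiv0$ and $Y_f=Y_b$. Rotated copies are identified.

## III. ANALYTICAL RESULTS AND DISCUSSION

### A. Bifurcation scenario

The BCF equation $Y'=r(1-\omega\sqrt{r^2-Y^2})$, $Y(0)=0$, has an outgoing solution for exactly one frequency, $\omega_B\approx0.33$ [7]. Let $\beta_B$ be its angle, and set
$$I=\int_0^\infty r\exp\Big(-\omega_B\int_0^r s\tan\beta_B(s)\,ds\Big)dr .$$

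**Theorem.**

1. *Dense spiral.* Each $\gamma>0$ has exactly one dense spiral, and it satisfies $\omega=\omega_Bc_*^2$.

2. *Sparse spirals.* Every $\rho>0$ is the tip radius of a sparse spiral, for some $\gamma$. Over any interval $[\rho_1,\rho_2]\subset(0,\infty)$ there is a connected family joining $\rho_1$ to $\rho_2$. Every sparse spiral is asymptotically Archimedean, its $\alpha(r)$ decreases strictly from 1 to 0, and its period obeys
$$T>2\pi\rho\,\max\{1,(2\gamma)^{-1/2}\}.$$

3. *Small cores.* Along any sparse spirals with $\rho\to0$, both arms converge to the BCF curve, $\omega\to\omega_B$, and
$$\Big(\frac{2q}{\sinh\pi q}\Big)^2\ln\frac1\rho\to\frac1I,\qquad \gamma\sim\frac{\omega_B}{2\pi}\ln\ln\frac1\rho . \tag{6}$$

4. *Large cores.* Along any sparse spirals with $\rho\to\infty$, the quantity $\nu=1-\omega\rho$ lies between two positive multiples of $\rho^{-2/3}$, and
$$\gamma=\tfrac12-\nu+o(\nu). \tag{7}$$

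5. *Fold.* There are constants $0<\gamma_1\le\gamma_2<1/2$ with the following properties. There is no sparse spiral for $\gamma<\gamma_1$, and there is one at $\gamma_1$. There are at least two, with different tip radii, for $\gamma_2<\gamma<1/2$. There is at least one for every $\gamma\ge1/2$.

Part 1 is classical [7–9] and is included for completeness. The exponent $2/3$ was obtained formally, for other kinetics, in Ref. 12.

By (6), the tip radius is bounded away from zero on every bounded range of $\gamma$. A change from the dense spiral to a sparse one must therefore be a jump. The sparse family leaves the dense spiral at $\gamma=\infty$ and runs backward, as a subcritical branch does. It then turns and ends, with infinite tip radius, at $\varepsilon=9/(4a)$.

### B. Existence of sparse spirals

Put $\tau=\sqrt{r^2-\rho^2}$, $D=Y_b-Y_f$, $S=Y_b+Y_f$ and $\mu=\omega\tan\frac{\beta_f+\beta_b}{2}$. Since
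$$X_f-X_b=D\tan\tfrac{\beta_f+\beta_b}{2}=S\tan\tfrac{\beta_b-\beta_f}{2},$$
Eq. (4) gives
$$X_i'=(1-\kappa_iY_i)\sec\beta_i,\qquad \kappa_i'=c_i'-\omega\sec\beta_i+\omega r\kappa_i\tan\beta_i, \tag{8}$$
$$D'=r(\mu D-2E),\qquad -h'\ge D/r^2\quad\text{when }D\ge0. \tag{9}$$

The singular initial value problem (4)–(5) is well posed. Write $Y_f=-\rho+\tau^2\xi_f/2$ and $Y_b=\rho-\tau^2\xi_b/2$, so that $X_i=\tau(1+\rho\xi_i-\tau^2\xi_i^2/4)^{1/2}$. Then
$$\xi_f(\tau)=2\int_0^1s\kappa_f(s\tau)\,ds,\qquad \xi_b(\tau)=-2\int_0^1s\kappa_b(s\tau)\,ds,$$
and $dh/d\tau$ is smooth in $(\tau,\xi_f,\xi_b)$. For small $\tau$ these integral equations are a contraction near $(\xi_f,\xi_b,h)=(1,1,\pi)$, in a sup norm with a large weight on $h$. The solution is unique and continuous in $(\rho,\omega,q)$. Also $\xi_i=1+O(\tau)$, so $\tan\beta_f+\tan\beta_b$ is bounded near the tip.

Just outside the tip, the following inequalities hold:
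$$\text{(i) }h>0,\quad\text{(ii) }D>0,\quad\text{(iii) }\kappa_f>0,\quad\text{(iv) }\kappa_b\max(Y_b,0)<1. \tag{10}$$
While they hold, $h'<0$, $c_f'<0<c_b'$, $Y_f>-\rho$ and $X_f<1/\omega$. Moreover, $X_i>\tau$ where $Y_i\le0$, $X_b$ increases where $Y_b>0$, and $X_f>X_b$ where $Y_f>0$. So neither $X_i$ can vanish. The solution continues until one of (i)–(iv) fails, which we call an *exit*.

Every exit is transversal. The set $h=D=0$ is invariant, so it is never reached. Hence $h'<0$ at $h=0$, and $D'<0$ at $D=0$. By (8), $\kappa_f'<0$ at $\kappa_f=0$. At an exit through (iv), $(\kappa_bY_b)'=c_b'Y_b+r\kappa_b^2>0$. The exiting parameters therefore form an open set, on which the exit state is continuous.

**Lemma 1.** *A solution is a sparse spiral if and only if it never exits. In that case $h\to0$ and $\phi_i'\to\omega/c_*$ as $r\to\infty$.*

*Proof.* Without an exit, $X_f<1/\omega$ and $Y_f>-\rho$ force $Y_b>Y_f>0$ for large $r$. This is a sparse spiral.

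Conversely, take a sparse spiral. If $h$ or $D$ vanishes, the solution enters the forward invariant set $hD<0$, where $|h|$ increases. Since $\mu>0$ for large $r$, Eq. (9) makes $|D|$ grow at least like $r^2$. This contradicts $|D|<2r$. Hence (i) and (ii) always hold, and a failure of (iii) or (iv) is irreversible.

After (iii) fails, $Y_f$ is decreasing and eventually positive, hence bounded. Then $\kappa_f\to-\infty$, which is incompatible with bounded $Y_f$. After (iv) fails, $\kappa_b$ is positive and increasing, which contradicts $Y_b<r$.

For large $r$, $X_b$ is increasing and bounded. So $\kappa_b$ converges, and its limit is zero because $|Y_b|<r$. The inequality $-h'\ge\omega^2(Y_f/r)(X_f-X_b)$ shows that $X_f-X_b$ is integrable at infinity. Also $\int_\rho^r s\kappa_f\,ds<r+\rho$. Consequently
$$2E=\kappa_f-\kappa_b+\omega(X_f-X_b)$$
tends to zero along a sequence, and $h\to0$ by monotonicity. Finally, $\omega X_b\to c_*$ and $X_b<X_f<c_f/\omega$, so $\phi_i'=Y_i/(rX_i)\to\omega/c_*$. ∎

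**Lemma 2.** *Given $0<\rho_1<\rho_2$, there are $0<q_1<q_2$ and $0<\omega_1<\omega_2$ such that, for $\rho\in[\rho_1,\rho_2]$, the solution exits in each case below, with the stated signs at the exit.*

- (a) *If $q\le q_1$, then $h>0$ and $\kappa_b<0$.*
- (b) *If $q\ge q_1$ and $\omega\le\omega_1$, then $\kappa_f>0$.*
- (c) *If $q\ge q_2$ and $\omega\ge\omega_1$, then $D>0$.*
- (d) *If $q\le q_2$ and $\omega\ge\omega_2$, then $\kappa_b<0$.*

*Proof.* All estimates are made before the exit. As long as $c_b<0$, we have $\kappa_b<0$ and $-\rho<Y_f<Y_b<\rho$. Integrating the equation for $h$ then gives
$$h\ge2\arcsin(\rho/r)\ge2\rho/r. \tag{11}$$

(a) As $q\to0$, $c_b\to-h/\pi$ uniformly. Choose $q_1$ so that $c_b\le-h/(2\pi)$ for $q\le q_1$ and $h\ge\rho_1/(\rho_1+2\pi)$. By continuity, (11) and $c_b<0$ persist for $r\le\rho+2\pi$. There $D'<rc_b\le-\rho/\pi$. Since $D(\rho)=2\rho$, an exit occurs in this interval.

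(b) Put $c_1=\tanh(\pi q_1/2)$. For $r\le c_1/(2\omega)$ we have $\kappa_f\ge c_1/2$, so $Y_f\ge-\rho+c_1\tau^2/4$. This bound exceeds $r$ at a radius $R$ independent of $\omega$. Take $\omega_1<c_1/(2R)$. For a given $q_1$, this choice remains valid as $\rho_1\to0$.

(c) First let $\omega$ be large. We have $Y_f\le-\rho+\tau^2/2$, and $\tau<X_f<1/\omega$ while $Y_f\le0$. So an exit occurs at some $\tau\le1/\omega$. There
$$D\ge2\rho-\frac{2+\omega r}{2\omega^2}>\rho$$
for all $\omega\ge\omega_0$, where $\omega_0$ is independent of $q$.

Now let $\omega_1\le\omega\le\omega_0$, and put $R^2=\rho_2^2+\omega_1^{-2}+1$. For $r\le R$ we have $\mu\ge-\omega_0\rho/\tau$, so $\int_\rho^r s\mu\,ds\ge-K$, where $K=\omega_0\rho_2R$. Let $D_0=\rho_1e^{-K}$. While $D\ge D_0$, Eq. (9) gives
$$E\le e^{-q(\pi-h)}\le e^{-qD_0(1/\rho-1/r)}.$$
For large $q$, the integral of $2rE$ up to $R$ is thus less than $\rho e^{-K}$. Variation of constants in (9) then keeps $D>D_0$ up to $R$.

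For $r\ge R$ we have $Y_f>1$, so $\mu\ge\omega_1^2$. Also $2E<\omega_1^2D_0/2$ if $q$ is large. Hence $D'\ge r\omega_1^2D/2$. Since $D<2r$, an exit must occur, and it has $D>0$.

(d) There is $h_0<\pi$ such that $c_b<0$ for $h\ge h_0$ and $q\le q_2$. For large $\omega$ the exit has $\tau\le1/\omega$, so (11) keeps $h>h_0$. ∎

**Shooting argument.** Let $Q=[\rho_1,\rho_2]\times[\omega_1,\omega_2]\times[q_1,q_2]$, and let $N\subset Q$ be the closed set without exit. By Lemma 2, $N$ contains all sparse spirals with $\rho\in[\rho_1,\rho_2]$. Cover $Q\setminus N$ by four relatively closed sets, according to the exit state:

- $\mathcal A$: either $h=0$, or $\kappa_f=0\le\kappa_b$;
- $\mathcal B$: $D=0$;
- $\mathcal C$: (iv) fails;
- $\mathcal D$: $\kappa_f=0\ge\kappa_b$.

On $\mathcal B$ we have $h>0$ and $\kappa_b<\kappa_f$, so $\mathcal A\cap\mathcal B=\emptyset$. On $\mathcal C$ we have $\kappa_b>0$, so $\mathcal C\cap\mathcal D=\emptyset$. By Lemma 2, the four sets miss the faces $q=q_1$, $q=q_2$, $\omega=\omega_2$ and $\omega=\omega_1$, respectively. Define
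$$F=\operatorname{dist}(\cdot,N\cup\mathcal B\cup\{q=q_1\})-\operatorname{dist}(\cdot,N\cup\mathcal A\cup\{q=q_2\}),$$
$$G=\operatorname{dist}(\cdot,N\cup\mathcal C\cup\{\omega=\omega_1\})-\operatorname{dist}(\cdot,N\cup\mathcal D\cup\{\omega=\omega_2\}).$$
Then $F\ne0$ on $\mathcal A\cup\mathcal B$ and $G\ne0$ on $\mathcal C\cup\mathcal D$, so all common zeros lie in $N$. Each function is nonpositive on its lower face and nonnegative on its upper face.

Map $(\omega,q)$ to the nearest point of the rectangle $[\omega_1,\omega_2]\times[q_1,q_2]$ to $(\omega-G,q-F)$. By the sign conditions, fixed points of this map are common zeros. Browder's theorem [15] states that a continuous family of self-maps of a compact convex subset of $\mathbb R^n$, indexed by a closed interval, has a connected set of fixed points joining the two ends of the interval. With Lemma 1, this proves part 2 except for the period bound, which is proved in Sec. III D.

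**The dense spiral.** Scale to $c_*=1$. Only (iii) and (iv) are relevant, and they cannot fail together. For small $\omega$, (iv) fails, as in Lemma 2(b). For large $\omega$, (iii) fails near $r=1/\omega$. The two exit sets are open, so some frequency $\omega_B$ has no exit.

Suppose two frequencies $\tilde\omega<\omega$ were both outgoing. Then $Z=\tilde Y-Y$ would satisfy
$$Z'=(\omega-\tilde\omega)rX+\tilde\omega rZ\,\frac{Y+\tilde Y}{X+\tilde X}.$$
Since $X$ is increasing, $Z$ would grow at least like $r^2$, which is impossible. Finally, $\gamma=\omega_Bq\tanh^2(\pi q/2)$ increases from $0$ to $\infty$ with $q$. This proves part 1.

### C. Transformation details near the dense spiral

Consider sparse spirals with $\rho\to0$. From here on, $c$ and $C$ denote positive constants independent of the spiral. Put $L=\ln(1/\rho)$, $k=2q/\sinh\pi q$ and $r_0=1/10$. Convexity of $\sinh$ gives $kh\le2E\le2h/\pi$.

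**Inner estimates.** Since $-\rho<Y_f\le r^2/2$, inequality (iii) at $r=1$ gives $\omega<2$. For $r\le r_0$ it follows that $|\kappa_i|\le2$. Therefore
$$|Y_f+\rho|\le\tau^2,\quad |Y_b-\rho|\le\tau^2,\quad X_i=\tau\big(1+O(\rho+\tau^2)\big),\quad \frac\mu\omega=\frac{S}{X_f+X_b}=O(\tau).$$
Let $M=\exp(-\int_\rho^r s\mu\,ds)$, which is $1+O(r^3)$ in this range. By (9),
$$DM=2\rho-\int_\rho^r2sEM\,ds. \tag{12}$$
For $r\le r_0$ this gives $D\le C\rho$ and $0<\beta_b-\beta_f\le C\rho/r$.

Equation (4) implies the exact identity
$$(h-\beta_b+\beta_f)'=2E\sec\beta_f+c_b(\sec\beta_f-\sec\beta_b).$$
The last term is $O(\rho r/\tau)$. Integrating from the tip gives
$$h=\beta_b-\beta_f+J+O(\rho r),\qquad J(r)=\int_\rho^r2E\sec\beta_f\,ds,\qquad r\le r_0. \tag{13}$$
Hence $J'\le C(\rho/r+J)r/\tau$. Gronwall's inequality yields $J\le C\rho L$ and $h\le C\rho(1/r+L)$.

By (12), $D=2\rho(1+o(1))$ for $r\le1/L$. Consequently
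$$h=(2+o(1))\frac\rho r+J,\qquad \sec\beta_f=1+o(1)\qquad\text{for }\rho L\le r\le1/L. \tag{14}$$

**The rate must diverge.** Equation (14) gives $J(r_0)\ge(2+o(1))\rho kL$, so $h(r_0)\ge\rho(kL-C)$. Since $h$ decreases and $D>0$, Eq. (12) gives $2\rho\ge ck\,h(r_0)$. Thus $k=O(L^{-1/2})$, and $q\to\infty$.

**Outer limit.** Now $c_f\to1$ uniformly, and $\omega\ge c$ by Lemma 2(b). For $r\ge r_0$ we have $Y_f>0$ and $X_f>X_b\ge X_b(r_0)\ge c$. Every subsequential limit of the front is therefore an outgoing BCF solution. Hence $\omega\to\omega_B$.

On compact intervals beyond $r_0$, Eq. (12) gives $D=O(\rho)$. So the back has the same limit as the front, and $h(r_0)-h(r)=O(\rho)$. The factor $M$ converges locally uniformly to the exponential in the definition of $I$. The bound $\mu\ge\omega^2Y_f$ for $r\ge r_0$ gives $M\le Ce^{-cr^3}$. Letting $r\to\infty$ in (12) yields
$$2\rho=\int_\rho^\infty2rEM\,dr. \tag{15}$$

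**Upper bound on $q$.** Let $\sigma=e^{-\pi q/2}$, so that $\sigma=O(L^{-1/4})$. Fix $R$ such that $h\le\pi/2$ for $r\ge R\rho$. In that range, convexity gives $2E\le C\sigma h$. The range $r\le R\rho$ contributes $O(\rho)$ to $J$ and $O(\rho^2)$ to (15).

Equation (13) now gives $J\le C\rho(1+\sigma L)$. Substitution in (15) gives
$$2\le C\rho+C\sigma(1+\sigma L).$$
Thus $\sigma^2L\ge c$. It follows that $q=O(\ln L)$ and $kL\ge4q\sigma^2L\to\infty$.

**The limit.** For $r\ge\rho L$ we have $qh\to0$ uniformly, so $2E=kh(1+o(1))$. The contributions to $J$ are:

- $O(\rho+\sigma\rho\ln L)=O(\rho)$ from $r\le\rho L$;
- $(2+o(1))\rho kL+O(kJ(r_0))$ from $\rho L\le r\le1/L$, by (14);
- $O(\rho k\ln L+kJ(r_0))$ from $1/L\le r\le r_0$.

Because $k\to0$ and $kL\to\infty$, we obtain $h(r)=(2+o(1))\rho kL$ at every fixed $r>0$. Also $h\le C\rho(1/r+kL)$ for all $r>\rho$.

In (15), the range $r\le\rho L$ contributes $o(\rho)$. Dominated convergence on the rest gives $2\rho=(2+o(1))\rho k^2LI$. This is the first limit in (6). Taking logarithms gives $q\sim(\ln L)/(2\pi)$, and part 3 follows.

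### D. Large cores and the fold

Put $w=\omega r$, $U=\omega\rho$ and $\Lambda=1-E/\kappa_f$. At the tip, $\Lambda=S=0$. Equation (3) gives $E'=c_f'+qEh'$. Together with (8), this yields the exact system
$$S'=2r\kappa_f\Lambda+wS\tan\frac{\beta_b-\beta_f}{2},\qquad \Lambda'=(1-\Lambda)\Phi-\Lambda\frac{c_f'}{\kappa_f}, \tag{16}$$
where
$$\Phi=\frac\gamma w(\tan\beta_b+\tan\beta_f)-\frac{2\gamma-w^2}{w}\tan\beta_f-\frac{\omega\sec\beta_f}{\kappa_f}. \tag{17}$$
The first term of $\Phi$ has the sign of $S$. Near the tip,
$$\Phi=\big[(2\gamma-U^2)/U-\omega\big]\sec\beta_f+O(1).$$
If the bracket is nonzero, $\Lambda$ and $S$ initially take its sign.

**Period bound.** Let $r_*$ be the unique zero of $Y_f$. Inequality (iii) gives $\omega r_*<1$, so $U<1$.

Suppose $2\gamma\le U^2$. Then $\Lambda$ and $S$ start negative. For $r\le r_*$ we have $\Phi<0$ whenever $S\le0$, so both remain negative by (16). But $S(r_*)=D(r_*)>0$, a contradiction. Every sparse spiral therefore satisfies
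$$U^2<\min\{1,2\gamma\}. \tag{18}$$
This is the period bound in part 2.

Now let $\rho\to\infty$. Write $y=r-\rho$, $y_*=r_*-\rho$ and $p=\sin\beta_f$, so that $p'=\kappa_f-p/r$.

**The front sees recovered medium.** Consider the initial interval on which $c_b\le-1/2$. There $D'\le-\rho/2$, so its length is at most 4. While $\beta_b\ge0$, we have $(\sin\beta_b)'\le-1/2$. Also $c_f\ge-c_b\ge1/2$ by (3), so $p'\ge\max\{0,\tfrac12-\cos\beta_f\}$ while $p\le0$. These inequalities give $\tan\beta_b-\tan\beta_f\le C/\sqrt y$.

At the end of the interval, therefore, $\pi-h\le C/\rho$. At that point
$$\tfrac12=1+c_b=\frac{2(1-e^{-q(\pi-h)})}{1-e^{-2\pi q}}\le2(q+1)(\pi-h).$$
Hence $q\ge c\rho$, and $1-c_f\le2e^{-c\rho}$ everywhere.

**Size of $\nu$.** We have $p'\le\nu+1/\rho+p^2$, so $y_*\ge c(\nu+1/\rho)^{-1/2}$. Since $\nu>\omega y_*$, it follows that $\nu\ge c\rho^{-2/3}$.

For $y\le\nu\rho/2$ we have $1-w\ge\nu/2$. Also $1-w\cos\beta_f\ge(1-w)/2+p^2/4$. Therefore
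$$\min\{\kappa_f,p'\}\ge\nu/8+p^2/4\qquad\text{for }y\le\nu\rho/2. \tag{19}$$
As $|p|<1$, integration gives $\nu\rho\le C\nu^{-1/2}$. So $\nu$ is of exact order $\rho^{-2/3}$, and $y_*\ge c\rho^{1/3}$.

The two bounds on $p'$ also show that $|p|\ge1/3$ for $y\le1$, and that $|p|\le4/(4+y)$ for $y\le\min\{y_*,\nu\rho/2\}$.

**Selection of $\gamma$.** Suppose that $2\gamma-U^2\ge\eta\nu$ along a sequence, for a fixed $\eta\in(0,1)$. Constants may now depend on $\eta$. Let $y_1=\min\{y_*,\eta\nu\rho/4\}$, which is of order $\rho^{1/3}$. For $y\le y_1$ we have $2\gamma-w^2\ge\eta\nu/2$.

For $y\le1$, Eq. (19) gives $\kappa_f\ge1/36$. Since $\omega=o(\nu)$, it follows that $\Phi\ge c\nu$ whenever $S\ge0$. Thus $\Lambda$ and $S$ are positive, $\Lambda\ge c\nu y$, and $S\kappa_f\ge c\nu\rho$ at $y=1$.

For $1\le y\le y_1$, as long as $\Lambda$ and $S$ stay positive, we have $\beta_b>|\beta_f|$. Equations (8) and (16) then give
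$$\big(\ln(S\kappa_f)\big)'\ge\frac{c_f'-\omega\sec\beta_f}{\kappa_f}.$$
Here $\kappa_f\ge\nu/8$, $\int|c_f'|\,dr\le2e^{-c\rho}$ and $\int\omega\sec\beta_f\,dr\le C\nu$. So the bound $S\kappa_f\ge c\nu\rho$ persists, with a smaller constant.

Since $\tan\beta_b+\tan\beta_f\ge S/r$, and $\gamma>1/4$ by (18), we obtain
$$\Phi\ge\frac{c\nu-C/\rho}{\kappa_f}>0.$$
Hence $\Lambda$ cannot vanish, and these estimates hold up to $y_1$.

At $y_1$ we have $\kappa_f\le\nu+p^2=O(\nu)$. Therefore $Y_b\ge S\ge c\rho$, and $E<\kappa_f\to0$. This gives
$$\kappa_b=c_f-2E-w\cos\beta_b\ge1-\cos\beta_b-o(1)\ge c.$$
Then $\kappa_bY_b\ge c\rho>1$, contradicting (iv).

Together with (18), this shows that $0<2\gamma-(1-\nu)^2=o(\nu)$. Equation (7) follows, and part 4 is proved.

The value $1/2$ has a geometric meaning. In the translating limit, $w=1$ and the last term of (17) disappears. For $\gamma=1/2$, the system (16) then has the solution $S=\Lambda=0$. This is a critical finger whose back is the exact mirror image of its front.

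**The fold.** By Lemma 2, sparse spirals with $\rho$ in a compact interval form a compact set of positive parameters $(\rho,\omega,q)$. By parts 3 and 4, $\gamma\to\infty$ as $\rho\to0$, and $\gamma\to1/2$ from below as $\rho\to\infty$. So $\gamma$ attains a minimum $\gamma_1\in(0,1/2)$.

Let $\Gamma(\rho)$ be the largest rate among sparse spirals of tip radius $\rho$, and put $\gamma_2=\inf_\rho\Gamma(\rho)$. Part 4 gives $\gamma_2<1/2$. For $\gamma>\gamma_2$, choose $\rho_0$ with $\Gamma(\rho_0)<\gamma$.

A connected family joining a sufficiently small radius to $\rho_0$ must take the value $\gamma$ at some $\rho<\rho_0$. If also $\gamma<1/2$, a connected family joining $\rho_0$ to a sufficiently large radius takes this value at some $\rho>\rho_0$. This proves part 5. ∎

## IV. CONCLUSION AND REMARKS

In the sharp-interface limit, the discontinuous transformation and the coexistence observed in Ref. 3 are theorems, and neither needs a boundary. For $\gamma_2<\gamma<1/2$ the plane carries at least five spirals with a given sense of rotation: one dense, two PPSS and two NPSS.

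The analysis also gives the endpoint $\varepsilon=9/(4a)$ and the doubly exponential law (6) for small cores. A linear growth of period with tip radius is recovered for large cores, where $T\sim2\pi\rho$. In this limit sparseness is a property of the inner region, since $\alpha(r)\to0$ at infinity.

Several questions remain open. The passage from (1) to (2) is formal, and the values $a=2$, $\delta=0.1$ of Ref. 3 lie outside the limit, so no quantitative agreement is claimed. Stability and meandering are not treated, so dynamical hysteresis does not follow from coexistence alone. Uniqueness at each tip radius, which would give $\gamma_1=\gamma_2$, is not proved.

At finite $a$, Eq. (2) fails when $\rho$ is comparable to the front width $3/a$. Cutting off (6) there suggests a subcritical pitchfork at $\gamma\sim(\omega_B/2\pi)\ln\ln a$. This is a conjecture. It resembles the logarithmic cutoff used for meandering in Ref. 12, and could be tested by numerical continuation of the sparse branch.
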